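\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}

\newcommand{\SC}{{\mathbb C}}
\newcommand{\SD}{{\mathbb D}}
\newcommand{\ST}{{\mathbb T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On convex functions, the angle at infinity and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex functions, lower order, conformal radius, Schwarz lemma, Hardy class}

\begin{abstract}
Chuaqui, Efraimidis and Hern\'andez proved that the angle at infinity of the range of a convex function is $\pi$ times its lower order. We give a short proof based on the Schwarz lemma, which needs neither the Herglotz representation nor the boundary values of the function. We then recover their estimates on Hardy spaces and on smoothness at the boundary.
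\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be the class of functions
$$
f(z)=z+a_2z^2+a_3z^3+\ldots
$$
that map the unit disk $\SD$ conformally onto a convex domain. The model examples are
$$
s_\al(z)=\frac{1}{2\al}\left[\left(\frac{1+z}{1-z}\right)^{\al}-1\right], \quad 0<\al\leq1,
\qquad\text{and}\qquad s_0(z)=\frac12\log\frac{1+z}{1-z}.
$$
The function $s_\al$ has $a_2=\al$ and its range is a sector of aperture $\al\pi$. Here and throughout, infinite strips count as the sectors of aperture zero. This article is about the form that this link between coefficient and aperture takes in the whole class $C$.

\vskip.2cm
\noindent\textbf{The lower order and the angle at infinity.}
The \emph{lower order} of $f$, introduced by Cruz and Pommerenke \cite{CP07}, is
$$
\beta=\inf_{z\in\SD}|A_f(z)|, \qquad\text{where}\qquad
A_f(z)=\frac{1-|z|^2}{2}\,\frac{f''(z)}{f'(z)}-\overline z .
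$$
Since $A_f(0)=a_2$, we have $\beta\leq|a_2|$. The \emph{angle at infinity} $\Theta(\Om)$ of a convex domain $\Om\neq\SC$ is the infimum of the apertures, in $[0,\pi]$, of the sectors that contain $\Om$. Our purpose is to give a simpler proof of the following theorem of Chuaqui, Efraimidis and Hern\'andez \cite[Theorem~4]{CEH25}.

\begin{theorem}\label{thm-main}
Every $f\in C$ satisfies $\Theta\big(f(\SD)\big)=\beta\pi$.
\end{theorem}

The only earlier proof known to us is the one in \cite{CEH25}. It first expresses $\Theta$ through the half-tangents of the boundary at infinity. It then uses Paatero's theorem and the formula for boundary rotation to express $\Theta$ through an atom of the Herglotz measure of $1+zf''/f'$, and finally estimates $A_f$ from that measure. Bounded functions are handled separately by a theorem of Pommerenke \cite{Po08}.

We use none of these results. The number $2\beta$ is the infimum of $|\nabla R|$, where $R$ is the conformal radius of $\Om=f(\SD)$, and the Schwarz lemma bounds this infimum from both sides. If $\Om$ lies in a sector of aperture $\ga\pi$ then $R(w)$ grows no faster than $2\ga|w|$, so its slope cannot stay above a larger constant. If $\Om$ is invariant under adding a sector of aperture $\al\pi$ then we may add the two Riemann mappings, and this shows that $R$ has slope at least $2\al$ everywhere.

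The ingredients have precedents. The expression of $A_f$ as a derivative of $R$ is well known; see \cite{Po08}, and Avkhadiev and Wirths \cite{AW05} for a study of the range of $\nabla R$. The principle that a positive lower order forces $R$ to grow is due to Pommerenke \cite[Proposition~5.1]{Po08}, who follows the trajectories of $\nabla R$. In their place we maximize a penalized function, a device familiar from Ekeland's variational principle \cite{Ek74}. Lemma~\ref{lem-cone} below is a planar form of the duality between barrier cones and recession cones \cite[\S14]{Ro70}. Taking linear combinations of analytic disks is a standard technique for invariant metrics in convex domains; see, for instance, Lempert \cite{Le81}.

\vskip.2cm
\noindent\textbf{Hardy spaces and smoothness at the boundary.}
For $p\geq1$ and $0<t\leq1$, let $\Lambda^p_t$ be the class of $2\pi$-periodic functions $\phi\in L^p(0,2\pi)$ with $\|\phi(\cdot+h)-\phi\|_p=O(h^t)$ as $h\to0^+$. The next statement collects Corollary~1 and Theorems~1, 3 and~5 of \cite{CEH25}. Those three theorems are proved there with Gronwall's distortion theorem and Prawitz' inequality. We derive them from Theorem~\ref{thm-main} by subordination.

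\begin{corollary}\label{cor}
Let $f\in C$. Then
\begin{itemize}
\item[(i)] $f(\SD)$ is contained in a sector of aperture at most $|a_2|\pi$;
\item[(ii)] $f'\in H^p$ for $p<\frac1{1+\beta}$ and $f\in H^p$ for $p<\frac1\beta$, and hence also with $|a_2|$ in place of $\beta$;
\item[(iii)] $f(e^{i\theta})\in\Lambda^p_t$ for $1\leq p<\frac1{|a_2|}$ and $t=\frac1p-|a_2|$, unless $p=1$ and $f$ is a rotation of $s_0$.
\end{itemize}
The functions $s_\al$ show that the aperture and the exponents are best possible.
\end{corollary}

Two small qualifications have been added to the statements in \cite{CEH25}, both because of strips. The words ``at most'' in (i) are needed for strip mappings with $a_2\neq0$, and the exception in (iii) is needed because $s_0'\notin H^1$.

\vskip.1cm
Section~\ref{sect-prelim} recalls the elementary properties of the conformal radius, and Section~\ref{sect-angle} proves Theorem~\ref{thm-main}. Section~\ref{sect-Hardy}, which plays no part in that proof, contains the deduction of Corollary~\ref{cor}.

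\section{Preliminaries}\label{sect-prelim}

\noindent\textbf{The conformal radius.}
Let $f$ map $\SD$ conformally onto $\Om$. For $w\in\Om$, let $g_w$ be the conformal mapping of $\SD$ onto $\Om$ with $g_w(0)=w$ and $g_w'(0)>0$. The \emph{conformal radius} of $\Om$ at $w$ is $R(w)=g_w'(0)$; equivalently,
$$
R\big(f(z)\big)=(1-|z|^2)|f'(z)|.
$$
Applying $\partial/\partial z$ gives $\frac{\partial R}{\partial w}(f(z))\,f'(z)=|f'(z)|A_f(z)$. Since $|\nabla R|=2|\partial R/\partial w|$, it follows that
\begin{equation}\label{eq-grad}
2\beta=\inf_\Om|\nabla R|.
\end{equation}
The Schwarz lemma, applied to $g_{h(0)}^{-1}\circ h$, says that
\begin{equation}\label{eq-Schwarz}
|h'(0)|\leq R\big(h(0)\big) \qquad\text{for every holomorphic } h:\SD\to\Om.
\end{equation}
In particular, the conformal radius increases with the domain.

\vskip.2cm
\noindent\textbf{Half-planes and sectors.}
The conformal radius of a half-plane is twice the distance to its edge. If $\Om$ is convex, comparison with a supporting half-plane at a boundary point nearest to $w$ therefore gives
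\begin{equation}\label{eq-dist}
R(w)\leq2\dist(w,\partial\Om).
\end{equation}
A sector of aperture $\ga\pi$, with $0\leq\ga\leq1$, is the range of some $F=as_\ga+b$. From $(1-z^2)s_\ga'=1+2\ga s_\ga$ we get $(1-|z|^2)|F'|\leq|(1-z^2)F'|\leq 2\ga|F|+c$, where $c=|a-2\ga b|$. Hence, if $\Om$ lies in this sector, then
\begin{equation}\label{eq-sector}
R(w)\leq2\ga|w|+c, \qquad w\in\Om.
\end{equation}

\section{The lower order and the angle at infinity}\label{sect-angle}

We need one fact from plane geometry.

\begin{lemma}\label{lem-cone}
Let $\Om\neq\SC$ be a convex domain with $\Theta=\Theta(\Om)>0$. After a suitable rotation, $\Om+v\subset\Om$ whenever $|\arg v|<\Theta/2$.
\end{lemma}

\begin{proof}
The domain $\Om$ is the intersection of the open half-planes that contain it. Their inner unit normals form the set
$$
N=\{\,n\in\partial\SD \,:\, w\mapsto\re(\overline nw)\ \text{is bounded below on}\ \Om\,\}.
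$$
Two such half-planes whose normals make an angle $\theta\in[0,\pi]$ intersect in a sector of aperture $\pi-\theta$, so that $\theta\leq\pi-\Theta<\pi$. Moreover, $N$ contains the shorter arc between any two of its points, because a positive combination of functions bounded below is bounded below. Thus $N$ is an arc, possibly a single point, of length at most $\pi-\Theta$.

Rotate so that $|\arg n|\leq(\pi-\Theta)/2$ on $N$. If $|\arg v|<\Theta/2$ then $\re(\overline nv)>0$ for all $n\in N$. Translation by $v$ therefore maps each of the half-planes into itself, and so it maps $\Om$ into itself.
\end{proof}

We now prove that $\Theta=\beta\pi$ for the range $\Om$ of any $f\in C$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\underline{Step (i): $\beta\pi\leq\Theta$}. Suppose that $\Om$ lies in a sector of aperture $\ga\pi$, with $0\leq\ga\leq1$. Let $m>2\ga$ and consider
$$
\Phi(w)=R(w)-m|w|, \qquad w\in\Om.
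$$
The set $\{\Phi\geq1\}$ contains $0$, is bounded by \eqref{eq-sector}, and stays at distance at least $1/2$ from $\partial\Om$ by \eqref{eq-dist}. Hence it is compact, and $\Phi$ attains its maximum at some $w_0\in\Om$. This means that
$$
R(w)-R(w_0)\leq m|w|-m|w_0|\leq m|w-w_0|, \qquad w\in\Om,
$$
so $|\nabla R(w_0)|\leq m$. By \eqref{eq-grad} we have $2\beta\leq m$. Letting $m\to2\ga$ and then taking the infimum over the sectors, we obtain $\beta\pi\leq\Theta$.

\vskip.1cm
\noindent\underline{Step (ii): $\beta\pi\geq\Theta$}. We may assume that $\al=\Theta/\pi$ is positive. Since rotations change neither $\Theta$ nor $\beta$, we may also assume that $\Om$ is placed as in Lemma~\ref{lem-cone}. Then, for $w\in\Om$ and $t>0$, the function
$$
h(z)=g_w(z)+t\left(\frac{1+z}{1-z}\right)^{\al}
$$
maps $\SD$ into $\Om$. It has $h(0)=w+t$ and $h'(0)=R(w)+2\al t$, so \eqref{eq-Schwarz} reads
$$
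R(w+t)\geq R(w)+2\al t .
$$
Letting $t\to0^+$ in the difference quotient gives $|\nabla R(w)|\geq2\al$ at every $w\in\Om$. Hence $\beta\geq\al$ by \eqref{eq-grad}.
\end{proof}

\section{Hardy spaces and smoothness at the boundary}\label{sect-Hardy}

We write $M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta$. The classes $\Lambda_t^p$ are characterized by the following theorem of Hardy and Littlewood; see \cite[Theorem~5.4]{Du70}.

\begin{theoremO}\label{thm-HL}
Let $1\leq p<\infty$, $0<t\leq1$ and $f\in H^p$. Then $f(e^{i\theta})\in\Lambda_t^p$ if and only if $M_p(r,f')=O\big((1-r)^{t-1}\big)$ as $r\to1$.
\end{theoremO}

Since the infimum that defines $\Theta$ need not be attained, the case $\beta=|a_2|$ requires attention. The next lemma is known. For $a_2\neq0$ it is contained in \cite[Lemma~2]{CEH25}, and for $a_2=0$ it is due to Chuaqui and Osgood and to Fournier, Ma and Ruscheweyh; see \cite{FMR98} and the account in \cite{CEH25}. We include a proof that shortens the arguments of \cite[Lemmas~1, 2 and~5]{CEH25}.

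\begin{lemma}\label{lem-equality}
If $f\in C$ and $\beta=|a_2|$ then $f$ is bounded or is a rotation of $s_{|a_2|}$.
\end{lemma}

\begin{proof}
Rotate so that $a=a_2\geq0$. Since $\re(1+zf''/f')>0$, we can write $f''/f'=2\vp/(1-z\vp)$ with $\vp:\SD\to\overline\SD$ holomorphic and $\vp(0)=a$.

If $a>0$ then
$$
|A_f(z)|=\left|\frac{\vp(z)-\overline z}{1-z\vp(z)}\right|
=a+\re\big[(\vp'(0)+a^2-1)z\big]+O(|z|^2), \qquad z\to0.
$$
This has a minimum at the origin, so $\vp'(0)=1-a^2$. By the case of equality in the Schwarz--Pick lemma (or by the maximum principle, if $a=1$) we have $\vp(z)=(a+z)/(1+az)$. Thus $f''/f'=2(a+z)/(1-z^2)$, which means that $f=s_a$.

If $a=0$ then $\vp=z\psi$ with $|\psi|\leq1$. A unimodular constant $\psi$ gives a rotation of $s_0$. Otherwise the Schwarz--Pick lemma yields $1-|\psi(z)|\geq\de(1-r)$, where $r=|z|$ and $\de=(1-|\psi(0)|)/2>0$. Hence
$$
\left|\frac{f''(z)}{f'(z)}\right|\leq\frac{2}{(1-r)(1+r+\de r^2)}\leq\frac{\kappa}{1-r}
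$$
for some $\kappa<1$ and all $r$ near $1$. Integration gives $|f'(z)|=O\big((1-r)^{-\kappa}\big)$, so $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm-main} if $\beta<|a_2|$, and from Lemma~\ref{lem-equality} if $\beta=|a_2|$.

Suppose now that $f(\SD)$ lies in a sector of aperture at most $\ga\pi$, where $\ga>0$. Then $f=au^\de+b$ with $0<\de\leq\ga$, or $f=a\log u+b$, for some holomorphic $u$ with positive real part. In either case
$$
|f|\leq c\,\big(|u|+|1/u|\big)^\ga
$$
for some constant $c$. If $f$ is bounded then this also holds with $\ga=0$ and $u=1$. Since $f$ is starlike, $h=zf'/f$ has positive real part as well, and
$$
|zf'|=|fh|\leq c\,\big(|u|+|1/u|+|h|\big)^{1+\ga}.
$$
Each of $u$, $1/u$ and $h$ is subordinate to $(d+\overline dz)/(1-z)$, where $d$ is its value at the origin. Subordination does not increase integral means \cite[Theorem~1.7]{Du70}, so for $p>0$ and $r\to1$ we have
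\begin{equation}\label{eq-means}
M_p^p(r,f)=O\big(I_{p\ga}(r)\big) \qquad\text{and}\qquad M_p^p(r,f')=O\big(I_{p(1+\ga)}(r)\big).
\end{equation}
Here $I_s(r)=\int_0^{2\pi}|1-re^{i\theta}|^{-s}d\theta$, which is bounded precisely when $s<1$ and is comparable to $(1-r)^{1-s}$ when $s>1$. By Theorem~\ref{thm-main} every $\ga>\beta$ is admissible in \eqref{eq-means}, and (ii) follows.

In (iii) we have $f\in H^p$ by (ii). In view of Theorem~\ref{thm-HL}, we must show that
\begin{equation}\label{eq-goal}
M_p^p(r,f')=O\big((1-r)^{1-p(1+|a_2|)}\big).
\end{equation}
If $a_2\neq0$, this is \eqref{eq-means} with $\ga=|a_2|$, which is admissible by (i). If $a_2=0$ then $f$ is bounded or a rotation of $s_0$, by Lemma~\ref{lem-equality}. For $p>1$ we obtain \eqref{eq-goal} from \eqref{eq-means} with $\ga=0$ in the first case, and from $s_0'(z)=1/(1-z^2)$ in the second. For $p=1$ only bounded $f$ are under consideration. The boundary of $f(\SD)$ is then a convex, hence rectifiable, Jordan curve, so $f'\in H^1$ by \cite[Theorem~3.12]{Du70}. This is \eqref{eq-goal}.

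Finally, the range of $s_\al$ has $\Theta=\al\pi$, so that $\beta=a_2=\al$ and (i) is sharp. We have $s_\al\notin H^{1/\al}$, and the inequality $|s_\al'(z)|\geq\frac12|1-z|^{-1-\al}$ shows that $M_p^p(r,s_\al')$ is at least a constant multiple of $I_{p(1+\al)}(r)$. Hence $s_\al'\notin H^{1/(1+\al)}$ and, by Theorem~\ref{thm-HL}, the exponent $t$ in (iii) cannot be increased.
\end{proof}

\end{document}
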